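# Global small solutions to the compressible 2D magnetohydrodynamic system without shear viscosity and magnetic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bulk viscosity alone can stabilize a uniform magnetic field in two-dimensional compressible magnetohydrodynamics. With no shear viscosity and no magnetic diffusion, small localized perturbations that are mirror symmetric about a field line generate global smooth solutions. The smallness condition and the decay rates are uniform in the shear viscosity $\mu\in[0,1]$, and the limit $\mu\to0$ holds uniformly for all time. Without symmetry, data of size $\mu^\theta$ give global solutions for every $\theta>0$, and the lifespan at $\mu=0$ exceeds any power of the inverse size of the data. The proof uses magnetic flux coordinates, kernel bounds derived from dissipation identities, and a normal form for the Alfvén waves.

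## 1. Introduction

This paper is concerned with the Cauchy problem on $\mathbb R^2$ for the compressible magnetohydrodynamic (MHD) system
$$
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho\vec u)=0,\\
\rho(\partial_t\vec u+\vec u\cdot\nabla\vec u)+\nabla P(\rho)=\mu\Delta\vec u+\nu\nabla(\nabla\cdot\vec u)+B\cdot\nabla B-\frac12\nabla|B|^2,\\
\partial_tB+\vec u\cdot\nabla B=B\cdot\nabla\vec u-B\,\nabla\cdot\vec u,\qquad\nabla\cdot B=0 .
\end{cases}\tag{1.1}
$$
The unknowns are the density $\rho$, the velocity $\vec u=(u,v)$ and the magnetic field $B$. The pressure is smooth, with $\gamma=P'(1)>0$. The bulk viscosity $\nu>0$ is fixed, and the shear viscosity $\mu$ ranges over $[0,1]$. Our main interest is $\mu=0$, where the energy identity dissipates only the scalar $\nabla\cdot\vec u$.

Wu and Wu [17] proved that the equilibrium $(\rho,\vec u,B)=(1,0,e_1)$ is stable when the viscosity is elliptic. Behind their theorem lies the question of how little dissipation a magnetized gas needs in order to stay smooth. We have three aims: to construct global solutions with bulk viscosity only, to find the decay that survives as $\mu\to0$, and to justify that limit for all time.

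Write $U=(\rho-1,\vec u,B-e_1)$ and $\langle t\rangle=1+t$, and measure the data by
$$\varepsilon_0=\|\langle(x_1,x_2)\rangle^3U_0\|_{H^N}.$$
All data satisfy $\nabla\cdot B_0=0$. We call $U$ *mirror symmetric* if $\rho,u,B_1$ are even in $x_2$ and $v,B_2$ are odd. Constants, including those implicit in $\lesssim$, never depend on $\mu$.

**Theorem 1.1.** *There are $N$ and $c_0>0$, depending only on $P$ and $\nu$, with the following property. For every $\mu\in[0,1]$ and every mirror symmetric $U_0$ with $\varepsilon_0\le c_0$, system (1.1) has a unique global solution $U^\mu\in L^\infty_{loc}([0,\infty);H^N)$. It satisfies*
$$
\begin{gathered}
\|U^\mu\|_{H^3}\lesssim\varepsilon_0\langle t\rangle^{-\frac14},\qquad
\|U^\mu\|_{W^{2,\infty}}\lesssim\varepsilon_0\langle t\rangle^{-\frac12},\\
\|\nabla\cdot\vec u^{\,\mu}\|_{L^\infty}\lesssim\varepsilon_0\langle t\rangle^{-1},\qquad
\|U^\mu\|_{H^N}\lesssim\varepsilon_0\langle t\rangle^{C\varepsilon_0}.
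\end{gathered}\tag{1.2}
$$
*For $0<\mu\le\frac12$,*
$$\sup_{t\ge0}\|U^\mu(t)-U^0(t)\|_{L^2}\lesssim|\log\mu|^{-\frac12}.\tag{1.3}$$
*The first rate in (1.2) is optimal, even for the velocity. For $\mu=0$ there are arbitrarily small such data with $t^{-1}\int_t^{2t}\|u\|_{L^2}^2\,ds\gtrsim\varepsilon_0^2t^{-1/2}$ for all large $t$.*

**Theorem 1.2.** *For every $\theta>0$ there are $N$ and $c_0>0$ such that the following holds for all $\mu\in[0,1]$ and all data with $\varepsilon_0\le c_0$, with no symmetry assumption.*

(i) *The solution exists at least up to time $c_0\varepsilon_0^{-1/\theta}$.*

(ii) *If $\varepsilon_0\le c_0\mu^\theta$, the solution is global and obeys (1.2) with $\varepsilon_0^{1/2}$ in place of $\varepsilon_0$.*

By reflection, Theorem 1.1 also applies in the half-plane $x_2>0$ with an impermeable, perfectly conducting, free-slip wall. There it covers all small localized data supported away from the wall.

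We do not settle global existence on $\mathbb R^2$ for nonsymmetric data at $\mu=0$. Formally, the Alfvén packet that runs along the field then interacts with itself at a rate $1/t$. The symmetry serves only to make this packet decay faster.

For ideal incompressible MHD, the stability of a uniform field goes back to Bardos, Sulem and Sulem [2]. Ideal compressible MHD forms shocks [1]. The viscous non-resistive incompressible problem was treated in [9, 12], and under parity assumptions in [10]. For the compressible system on $\mathbb R^2$ there are the works of Hu [5] and of Wu and Wu [17], and the recent theorem of Zhu [20], which needs only small $H^3$ data. Periodic flows are studied in [18, 19], and the full system in [11]. All of these viscous results take the shear viscosity fixed and positive. The results for anisotropic viscosity [4] and for inviscid flow on a torus with a Diophantine field [8] use magnetic diffusion. The closest analogue of Theorem 1.1 that we know is the theorem of Hu and Zhao [6] on compressible elastodynamics with zero shear viscosity. There the undamped waves disperse in every direction, which is not the case in MHD.

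As in [17], we combine a slowly growing high-order energy with decay estimates from an integral representation. The theorems reduce to the inequality
$$\|V\|_X\le C\Theta\big(\varepsilon_0+\|V\|_X^2\big),$$
where $V$ is the perturbation in suitable coordinates and $\Theta=1$ in the symmetric case. Removing the shear viscosity creates three difficulties.

The first is that the Shizuta–Kawashima condition [14] fails on both frequency axes. Slow magnetosonic waves are undamped at $\xi_1=0$, and Alfvén waves are undamped at $\xi_2=0$. We do not diagonalize the system. We prove time-integrated bounds for the dissipated quantities and make them pointwise by an inequality of Borwein and Erdélyi [3].

The second is criticality. The velocity now decays no faster than the density. Along each field line the slow waves behave like solutions of the viscous Burgers equation, so their estimate can lose neither a logarithm nor a derivative. We label the field lines by the magnetic flux, as in the classical von Mises transformation. The critical terms then become derivatives that pair with dissipated quantities.

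The third is the action of long waves on the Alfvén packet. It is also critical, and it does lose a derivative. We remove it by a normal form in the sense of Shatah [13].

Section 2 derives the integral representation and defines the working space. Section 3 studies the linear flow, and Section 4 contains the energy estimates. Sections 5 to 7 estimate the nonlinear terms. Section 8 completes the proofs, and the appendix contains two elementary inequalities.

## 2. Integral representation

This section rewrites (1.1) in flux coordinates, separates the linear part, and states the main a priori estimate.

### 2.1. Flux coordinates

Let $U$ be a solution with $\|U\|_{L^\infty}\le\frac14$. Write $B_0=(\partial_2\phi_0,-\partial_1\phi_0)$ with $\phi_0(0)=0$, and let $\phi$ be transported by $\vec u$. Then $B=(\partial_2\phi,-\partial_1\phi)$ at all times, and $(x,y)=(x_1,\phi)$ are global coordinates. Write $x_2=Y(t,x,y)$ and set
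$$h=Y_y=\frac1{B_1},\qquad p=Y_x=\frac{B_2}{B_1},\qquad m=\rho h,\qquad k=u+pv,\qquad j=mv .$$
We have
$$\partial_x=\partial_1+p\,\partial_2,\qquad\partial_y=h\,\partial_2,\qquad Y_t=v-pu,\tag{2.1}$$
and the material derivative becomes $\partial_t+u\partial_x$. From now on $\nabla=(\partial_x,\partial_y)$, except in Section 4.

The divergence of the velocity is $d=u_x+(v_y-pu_y)/h$. The original Laplacian is $h^{-1}\nabla\cdot M\nabla$, where
$$M=\begin{pmatrix}h&-p\\-p&(1+p^2)/h\end{pmatrix}.$$
Take the scalar product of the momentum equation with $(1,p)/\rho$, which eliminates the Lorentz force. Separately, multiply its second component by $h$. With $H(\rho)=\int_1^\rho P'(s)s^{-1}ds$, the system becomes
$$
\begin{aligned}
&m_t+(mu)_x=0,\qquad h_t=(v-pu)_y,\qquad p_t=(v-pu)_x,\\
&k_t+\big(uk-\tfrac12|\vec u|^2+H(\rho)\big)_x=\frac\nu\rho\,d_x+\frac\mu m\big[\nabla\cdot(M\nabla u)+p\nabla\cdot(M\nabla v)\big],\\
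&j_t+\Big(uj-\frac ph\Big)_x+\Big(P+\frac{1+p^2}{2h^2}-\nu d\Big)_y=\mu\nabla\cdot(M\nabla v).
\end{aligned}
$$

### 2.2. Linearization

Put $n=m-h$ and $g=h-1$, and define
$$V=(e,w),\qquad e=(n,g,k),\qquad w=(p,j),\qquad\vartheta=k_x+j_y,\qquad q=\gamma n-g .$$
Then $g_x=p_y$. In the symmetric case $e$ is even in $y$, $w$ is odd, and $|y|\sim|x_2|$. The equations read
$$
\begin{aligned}
n_t+\vartheta&=\partial_xQ_1-\partial_yQ_3,\\
g_t-j_y&=\partial_yQ_3,\\
p_t-j_x&=\partial_xQ_3,\\
k_t+(\gamma n-\nu\vartheta)_x-\mu\Delta k&=\partial_xQ_2+\sqrt\mu\,\nabla\cdot Q_6+R,\\
j_t-p_x+(q-\nu\vartheta)_y-\mu\Delta j&=\partial_xQ_4+\partial_yQ_5+\sqrt\mu\,\nabla\cdot Q_7,
\end{aligned}\tag{2.2}
$$
where
$$
\begin{aligned}
&Q_1=pj-(n+g)k,\qquad Q_2=\tfrac12|\vec u|^2-uk-H(\rho)+\gamma n+\nu(d/\rho-\vartheta),\\
&Q_3=(1/m-1)j-up,\qquad Q_4=(1/h-1)p-uj,\\
&Q_5=q-P(\rho)+P(1)-\frac{1+p^2}{2h^2}+\frac12+\nu(d-\vartheta),\\
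&Q_6=\sqrt\mu\,\big(m^{-1}M(\nabla u+p\nabla v)-\nabla k\big),\qquad Q_7=\sqrt\mu\,(M\nabla v-\nabla j),\\
&R=-\nu(1/\rho)_x\,d-\mu\nabla(1/m)\cdot M\nabla u-\mu\nabla(p/m)\cdot M\nabla v .
\end{aligned}
$$
The quantities that turn out to be dissipated are
$$G=\mathcal GV=\big(\partial_xe,\ \partial_yw,\ \nabla q,\ \sqrt\mu\,\nabla k,\ \sqrt\mu\,\nabla w\big).$$

Each $Q_i$, and $R$, is a smooth function of $(V,\nabla V)$ vanishing to second order at zero. Since $u-k=-pj/m$, the formulas give two further properties.

**(N1)** The quadratic part of $Q_i$ is a quadratic form in $e$, present only for $i=1,2,5$, plus products of a component of $(V,\nabla V)$ with a component of $(w,\nabla w,G)$.

**(N2)** $R=R_1+\sqrt\mu R_2$, where
$$R_2=\sqrt\mu\,\big(\nabla(n+g)\cdot\nabla k-\nabla p\cdot\nabla j\big),\qquad|R_1|\lesssim|G|^2+|G||V||\nabla V|+\sqrt\mu\,|j||\nabla V|^2 .$$

By (2.1) and the Gagliardo–Nirenberg inequalities, $U$ and $V$ have equivalent $H^s$ norms for integers $0\le s\le N$. In the same way the weighted bound on the data gives
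$$|\widehat V_0|+|\nabla_\xi\widehat V_0|\lesssim\varepsilon_0\langle\xi\rangle^{-N}.\tag{2.3}$$

### 2.3. The working space

Fix $0<\delta\le10^{-4}$ and $\kappa=\delta^2$. We abbreviate
$$T=\langle t\rangle,\quad\sigma=T^{\frac12},\quad z_i=\langle\sigma\xi_i\rangle,\quad z_-=\min(z_1,z_2),\quad S=z_1^{-1},\quad A=z_2^{-1}.$$
Thus $S$ is concentrated where the slow waves live, and $A$ where the Alfvén waves live. Define
$$\mathfrak s=\Big(1+\frac{T\xi_1^2}{\langle\xi\rangle^2}\Big)^{-1},\qquad\mathfrak m=\mathfrak s+T^{-\kappa}z_-^{\kappa-1}+T^\delta SA,$$
$$|\widehat V|_t=|\widehat V|+\sigma\langle\xi\rangle^{-1}|\widehat G|,\qquad\|V\|_X=\sup_{0\le t\le t_*}\ \sup_\xi\ \langle\xi\rangle^{20}\,\mathfrak m^{-1}|\widehat V|_t .$$
Let $\Theta=1$ for mirror symmetric solutions, and $\Theta=\min(\langle t_*\rangle,\mu^{-1})^{4\delta}$ otherwise.

**Proposition 2.1.** *Let $N$ be large in terms of $\delta$. If $\varepsilon=\varepsilon_0+\|V\|_X$ is sufficiently small, independently of $t_*$ and $\mu$, then the linear part of $V$ has $X$-norm $\lesssim\Theta\varepsilon_0$, and the Duhamel part has $X$-norm $\lesssim\Theta\varepsilon^2$.*

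The hypotheses of this proposition remain in force through Section 7. The definition of the norm gives
$$z_1|\hat e|+z_2|\hat w|+(z_1+z_2)\big(|\hat q|+\sqrt\mu\,|(\hat k,\hat w)|\big)+\sigma|\widehat G|\lesssim\varepsilon\langle\xi\rangle^{-19}\mathfrak m.\tag{2.4}$$
We have $S^2\le\mathfrak s\le\langle\xi\rangle^2S^2$, $z_-^\kappa\le T^{\kappa/2}\langle\xi\rangle$ and $|\xi|SA\lesssim\sigma^{-1}(S+A)$. Hence, up to a factor $C\varepsilon\langle\xi\rangle^{-15}$,
$$
\begin{gathered}
|\hat e|\le S+T^\delta SA,\qquad\langle\xi\rangle|\hat w|\le T^{-\kappa}A+T^\delta SA,\qquad|\xi||\widehat V|\le S+T^{-\kappa}A,\\
|\widehat G|\le\sigma^{-1}(S+A+T^\delta SA),\qquad|\hat q|+\sqrt\mu\,|(\hat k,\hat w)|\le T^\delta SA .
\end{gathered}\tag{2.5}
$$
Integrating these bounds, and using $\int\langle\xi\rangle^{-10}\mathfrak m\,d\xi\lesssim\sigma^{-1}$ for the last line, we obtain
$$
\begin{gathered}
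\|V\|_{H^3}\lesssim\varepsilon T^{-\frac14},\qquad\|w\|_{L^2}+\|\partial_xV\|_{H^1}\lesssim\varepsilon T^{-\frac14-\kappa},\\
\|G\|_{L^2}\lesssim\varepsilon T^{-\frac34},\qquad\|q\|_{L^2}+\sqrt\mu\,\|j\|_{L^2}\lesssim\varepsilon T^{\delta-\frac12},\\
\|V\|_{W^{2,\infty}}\lesssim\varepsilon T^{-\frac12},\qquad\|G\|_{W^{1,\infty}}\lesssim\varepsilon T^{-1}.
\end{gathered}\tag{2.6}
$$

### 2.4. Final integral representation

For $\xi\ne0$, equip the four-dimensional space $\mathcal H_\xi=\{\xi_1g=\xi_2p\}\subset\mathbb C^5$ with the norm
$$|V|^2=\gamma|n|^2+|g|^2+|k|^2+|p|^2+|j|^2 .$$
Let $K(t)=K(t,\xi)$ be the linear flow of (2.2) on $\mathcal H_\xi$.

Fix $(t,\xi)$, and let $\ell$ be a component of either $\widehat V\mapsto\widehat V$ or $\widehat V\mapsto\sigma\langle\xi\rangle^{-1}\mathcal G\widehat V$. Write $\ell=\langle\cdot,W_0\rangle$ and $W(\tau)=K(\tau)^*W_0$. We denote the complex conjugates of the components of $W$ by $n^*,g^*,k^*,p^*,j^*$, and use $e^*,w^*,q^*$ accordingly. Duhamel's formula gives
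$$\ell\widehat V(t)=\langle\widehat V_0,W(t)\rangle+\mathrm I+\mathrm{II}+\mathrm{III},\tag{2.7}$$
where
$$
\begin{aligned}
\mathrm I&=i\int_0^t\Big[\xi_1(\gamma\widehat Q_1n^*+\widehat Q_2k^*)+\xi_2(\widehat Q_5j^*-\widehat Q_3q^*)+\sqrt\mu\,\xi\cdot(\widehat Q_6k^*+\widehat Q_7j^*)\Big]ds,\\
\mathrm{II}&=\int_0^t\widehat R\,k^*\,ds,\qquad\qquad\mathrm{III}=i\int_0^t\xi_1(\widehat Q_3p^*+\widehat Q_4j^*)\,ds .
\end{aligned}
$$
The sources are evaluated at time $s$, and $W$ at time $\tau=t-s$. Every source in $\mathrm I$ is paired with a component of $\mathcal GW$.

## 3. Fourier analysis on the linear flow

This section bounds $W$. Let
$$\Lambda=\langle\xi_1\rangle+\sqrt\mu\,|\xi|,\qquad E(\tau)=\exp\big(-c\tau\min(\xi_1^2,\xi_2^2)/\langle\xi\rangle^2\big),$$
where $c>0$ may decrease from line to line.

**Lemma 3.1.** *Let $V(\tau)=K(\tau)V_0$ with $V_0\in\mathcal H_\xi$ and $|V_0|=1$. Then $|V(\tau)|\lesssim E(\tau)$. In the norm of $L^2(0,\infty)$,*
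$$\|\mathcal GV\|\lesssim\langle\xi\rangle,\qquad\|\xi_1e\|\lesssim\Lambda,\qquad\|\xi_1k\|+\|\xi_2j\|\lesssim1\ \text{ if }|\xi_1|\le1 .$$
*The same bounds hold for $K(\tau)^*$.*

*Proof.* The energy identity
$$\tfrac12\tfrac d{d\tau}|V|^2=-\nu|\vartheta|^2-\mu|\xi|^2(|k|^2+|j|^2)$$
gives $|V|\le1$ and $\|\vartheta\|+\sqrt\mu\,|\xi|\,\|(k,j)\|\lesssim1$. Using $\xi_1g=\xi_2p$, we find
$$\vartheta'=|\xi|^2\big(q-(\nu+\mu)\vartheta\big),\qquad q'=-(1+\gamma)\vartheta+i\xi_1k,\qquad g'=\vartheta-i\xi_1k .\tag{3.1}$$
Also $k'=-i\gamma\xi_1n+f$, where $f=i\nu\xi_1\vartheta-\mu|\xi|^2k$ satisfies $\|f\|\lesssim\Lambda$. Therefore
$$
\begin{aligned}
\operatorname{Re}(i\xi_1n\bar k)'&=-\gamma|\xi_1n|^2+O(|\xi_1n||f|+|\xi_1k||\vartheta|),\\
\operatorname{Re}(q\bar\vartheta)'&=|\xi|^2|q|^2+O(|\xi|^2|q||\vartheta|+|\vartheta|^2+|\xi_1k||\vartheta|),\\
\operatorname{Re}(i\xi_1k\bar g)'&=-|\xi_1k|^2+O\big(|\xi_1k||\vartheta|+|\xi_1g|(|\xi_1n|+|f|)\big).
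\end{aligned}\tag{3.2}
$$
Integrate over any finite interval. The first two identities give
$$\|\xi_1n\|^2\lesssim\Lambda^2+\|\xi_1k\|,\qquad|\xi|^2\|q\|^2\lesssim\langle\xi\rangle^2+\|\xi_1k\| .$$
Multiplying the second bound by $\xi_1^2/|\xi|^2$ yields $\|\xi_1q\|^2\lesssim\Lambda^2+\|\xi_1k\|$. Since $g=\gamma n-q$, the third identity now gives $\|\xi_1k\|^2\lesssim\Lambda^2+\|\xi_1k\|$.

Hence $\|\xi_1e\|\lesssim\Lambda$ and $|\xi|\|q\|\lesssim\langle\xi\rangle$. The relations $\xi_2p=\xi_1g$ and $\xi_2j=-i\vartheta-\xi_1k$ bound $\xi_2w$. Integrating $\operatorname{Re}(i\xi_1p\bar j)'$ in the same way gives $\|\xi_1p\|^2\lesssim\|\xi_1j\|^2+\langle\xi\rangle^2$. After multiplication by $\mu$, this completes the bound for $\mathcal GV$.

Suppose $|\xi_1|\le1$. Either $\mu|\xi|^2\le1$, so that $\Lambda\lesssim1$, or else $\|\xi_1k\|\le\sqrt\mu\,|\xi|\|k\|\lesssim1$. This proves the third bound.

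Finally, $\min(|\xi_1|,|\xi_2|)|V|\lesssim|\mathcal GV|$ and $|V|$ is nonincreasing. Thus $\tau\min(\xi_1^2,\xi_2^2)|K(\tau)|^2\lesssim\langle\xi\rangle^2$, and the semigroup property gives the exponential bound. The adjoint flow is conjugate to $K$ by $(k,j)\mapsto(-k,-j)$. ∎

The next lemma is a case of the inequality in [3]. We include its short proof.

**Lemma 3.2.** *If a linear functional $\lambda$ satisfies $\int_0^\infty|\lambda K(\tau)V_0|^2d\tau\lesssim|V_0|^2$ on $\mathcal H_\xi$, then, in operator norm,*
$$\int_0^\infty|\lambda K(\tau)|^2d\tau\lesssim1,\qquad|\lambda K(\tau)|\lesssim\tau^{-\frac12}E(\tau).$$
*The same holds for $K^*$.*

*Proof.* For the first bound, sum over an orthonormal basis.

The functions $f(s)=\lambda K(s)V_0$ form a shift invariant space of analytic functions, of dimension at most four. Let $f_i$ be a basis that is orthonormal in $L^2(0,\tau)$. There is $s_0\in(0,\tau)$ with $\sum|f_i(s_0)|^2\le4/\tau$. Hence $|f(s_0)|^2\le4\tau^{-1}\int_0^\tau|f|^2$ for every $f$ in the space. Applying this to $f(\cdot+\tau-s_0)$ gives $|\lambda K(\tau)|\lesssim\tau^{-1/2}$. To gain the factor $E$, write $K(\tau)=K(\tau/2)^2$. ∎

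**Proposition 3.3.** *Let $\Gamma(\tau)=\sigma\langle\tau\rangle^{-1/2}E(\tau)$. For $0\le\tau\le t$,*
$$|W|\lesssim\Gamma,\qquad|\mathcal GW|\lesssim\langle\xi\rangle\langle\tau\rangle^{-\frac12}\Gamma.\tag{3.3}$$
*If $|\xi_1|\le1$, then $\Psi=\Lambda^{-1}|\xi_1n^*|+|\xi_1k^*|+|\xi_2j^*|$ satisfies*
$$\Psi\lesssim\tau^{-\frac12}\Gamma,\qquad\int_0^t\Psi\,d\tau\lesssim\sigma.\tag{3.4}$$

*Proof.* We have $|W(\tau)|=|\ell K(\tau)|$ and $|\mathcal G|\lesssim\langle\xi\rangle$. The two lemmas therefore give $|W|\lesssim\Gamma$ and $\int_0^t|W|^2d\tau\lesssim\sigma^2$. Now write $W(\tau)=K(\tau/2)^*W(\tau/2)$ and apply the lemmas to $K^*$. The integral bound in (3.4) follows from the Cauchy–Schwarz inequality. ∎

## 4. Local theory and energy estimates

This section uses the original coordinates. Write $\varrho=\rho-1$, $b=B-e_1$ and $\mathcal V=\mu\Delta\vec u+\nu\nabla d$. System (1.1) takes the form
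$$A_0\partial_tU+A_1\partial_1U+A_2\partial_2U=(0,\mathcal V,0),$$
with symmetric matrices $A_i(U)$ and $A_0=\operatorname{diag}(P'/\rho,\rho,\rho,1,1)$. Put $\tilde A_i=A_0^{-1}A_i$. For $|\alpha|\le N$,
$$
\begin{aligned}
&\tfrac12\tfrac d{dt}(A_0\partial^\alpha U,\partial^\alpha U)+\nu\|\partial^\alpha d\|_{L^2}^2+\mu\|\nabla\partial^\alpha\vec u\|_{L^2}^2=J_1+J_2+J_3,\\
&J_1=\tfrac12\big((\partial_tA_0+\partial_iA_i)\partial^\alpha U,\partial^\alpha U\big),\\
&J_2=-\big([\partial^\alpha,\tilde A_i]\partial_iU,A_0\partial^\alpha U\big),\qquad J_3=\big([\partial^\alpha,\rho^{-1}]\mathcal V,\rho\,\partial^\alpha\vec u\big).
\end{aligned}\tag{4.1}
$$
With $D_0^2=\|d\|_{H^N}^2+\mu\|\nabla\vec u\|_{H^N}^2$ we have $\|\mathcal V\|_{H^{N-1}}\lesssim D_0$, and so
$$|J_3|\lesssim\big(\|\nabla U\|_{L^\infty}D_0+\|\mathcal V\|_{L^\infty}\|U\|_{H^N}\big)\|U\|_{H^N}.\tag{4.2}$$

For $\mu>0$ and density near $1$, local existence in $H^N$ is Kawashima's theorem for symmetric hyperbolic–parabolic systems [7]. By (4.1), (4.2) and the usual commutator estimates, the existence time and the $H^N$ bound depend on $\|U_0\|_{H^N}$ but not on $\mu$. Compactness then gives a solution for $\mu=0$ in $L^\infty_tH^N\cap C_tH^{N-1}$. A solution continues as long as its $H^N$ norm stays bounded and its density stays near $1$.

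For two solutions with shear viscosities $\mu$ and $\mu'$, the $L^2$ estimate with weight $A_0$ gives
$$\tfrac d{dt}\|U-U'\|\lesssim\|\nabla_{t,x}(U,U')\|_{L^\infty}\|U-U'\|+|\mu-\mu'|\,\|U\|_{H^2}.\tag{4.3}$$
This proves uniqueness, and hence the preservation of mirror symmetry.

**Proposition 4.1.** $\|U(t)\|_{H^N}\lesssim\varepsilon_0T^{C\varepsilon}$.

*Proof.* Let $\mathbf e=(\varrho,u,b_1)$, $\mathbf w=(v,b_2)$ and $\mathbf G=(\partial_1\mathbf e,\partial_2\mathbf w)$. Let $\mathbf q=\gamma\varrho+b_1$ be the linearized total pressure, whose dissipation is also used in [20]. Set
$$D^2=D_0^2+\|(\mathbf G,\nabla\mathbf q)\|_{H^{N-1}}^2,\qquad L=\|U\|_{W^{2,\infty}} .$$
By (2.1) and (2.6),
$$L^2+\|\mathbf G\|_{L^\infty}+\|\mathcal V\|_{L^\infty}\lesssim\varepsilon T^{-1}.$$
We claim that, for $1\le|\alpha|\le N$,
$$|J_1|+|J_2|+|J_3|\lesssim LD\|U\|_{H^N}+\varepsilon T^{-1}\|U\|_{H^N}^2.\tag{4.4}$$
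For $J_3$ this is (4.2). For the other terms we use the reflection invariance of the *equations*. In the splitting $(\mathbf e,\mathbf w)$, the diagonal blocks of $A_1$ and the off-diagonal blocks of $A_2$ are even in $\mathbf w$. The remaining blocks are odd in $\mathbf w$.

The diagonal blocks of $\partial_tA_0+\partial_iA_i$ are therefore $O(|\mathbf G|+L^2)$. The off-diagonal blocks pair $\partial^\alpha\mathbf e$ with $\partial^\alpha\mathbf w$, and one of these is a derivative of $\mathbf G$ of order at most $N-1$. This bounds $J_1$.

In $J_2$, the standard commutator estimate suffices whenever the component of $\partial^\alpha U$ is a derivative of $\mathbf G$. The terms of $\tilde A_i$ of order at least two in $U$ contribute $O(L^2\|U\|_{H^N}^2)$. Two cases remain.

- The $\mathbf e$-rows with $\partial^\alpha=\partial_2^{|\alpha|}$. The quadratic terms have the forms $\mathbf e\,\partial_1\mathbf e$, $\mathbf e\,\partial_2\mathbf w$, $\mathbf w\,\partial_1\mathbf w$ and $\mathbf w\,\partial_2\mathbf e$.
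- The $\mathbf w$-rows with $\partial^\alpha=\partial_1^{|\alpha|}$. The quadratic terms have the forms $\mathbf w\,\partial_1\mathbf e$, $\mathbf w\,\partial_2\mathbf w$, $\mathbf e\,\partial_1\mathbf w$ and $\mathbf e\,\partial_2\mathbf e$.

In a commutator, at least one derivative falls on the first factor. In both cases every term therefore has the form $\partial^{\alpha'}\mathbf G\,\partial^{\alpha''}\nabla U$ with $|\alpha'|+|\alpha''|\le N-1$. Its $L^2$ norm is $\lesssim\|\mathbf G\|_{L^\infty}\|U\|_{H^N}+LD$. This proves (4.4).

Next we recover $D$ from $D_0$ by cross terms of Kawashima type. Up to errors of size $L(\|U\|_{H^N}+D_0)$ in $H^{N-1}$,
$$\varrho_t=-d,\qquad\partial_tb_1=\partial_1u-d,\qquad\vec u_t=-\nabla\mathbf q+\partial_1b+\mathcal V .$$
In particular $u_t=-\gamma\partial_1\varrho+\mathcal V_1$. Take inner products and norms in $H^{N-1}$, and use $\nabla\cdot b=0$. Up to errors $O\big(L(\|U\|_{H^N}+D)D\big)$,
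$$
\begin{aligned}
(\partial_1\varrho,u)'&\le-\tfrac\gamma2\|\partial_1\varrho\|^2+CD_0(D_0+\|\partial_1u\|),\\
(\nabla\mathbf q,\vec u)'&\le-\tfrac12\|\nabla\mathbf q\|^2+CD_0(D_0+\|\partial_1u\|),\\
(\partial_1b_1,u)'&\le-\tfrac12\|\partial_1u\|^2+C\big(D_0^2+\|\partial_1\varrho\|^2+\|\nabla\mathbf q\|^2\big).
\end{aligned}
$$
These quantities control $\mathbf G$, because $\partial_2v=d-\partial_1u$ and $\partial_2b_2=-\partial_1b_1$.

For $\alpha=0$ we use the physical energy $\int\mathfrak e$, where
$$\mathfrak e=\tfrac12\rho|\vec u|^2+\tfrac12|b|^2+\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds\sim|U|^2 .$$
Its derivative is $-\nu\|d\|_{L^2}^2-\mu\|\nabla\vec u\|_{L^2}^2$. Add to it the energies in (4.1) with $|\alpha|\ge1$, a small multiple of the first two cross terms, and a much smaller multiple of the third. The resulting functional $\mathcal E\sim\|U\|_{H^N}^2$ satisfies $\mathcal E'+cD^2\lesssim\varepsilon T^{-1}\mathcal E$. Gronwall's inequality finishes the proof. ∎

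**Lemma 4.2.** *For mirror symmetric solutions, $\|yV(t)\|_{L^2}\lesssim\varepsilon T^{\frac12+\delta}$.*

*Proof.* The local energy balance is $\partial_t\mathfrak e+\nabla\cdot\mathfrak f\le0$, where
$$\mathfrak f_2=v\,\mathbf q+O\big(|U|^3+|U|(|d|+\mu|\nabla\vec u|)\big).$$
Multiply by truncations of $x_2^2$ and pass to the limit. Since $\mathbf q=q+O(|V|^2)$, (2.6) gives $\frac d{dt}\big(\int x_2^2\mathfrak e\big)^{1/2}\lesssim\varepsilon T^{\delta-1/2}$. Recall that $|y|\sim|x_2|$. ∎

## 5. The estimates on the nonlinearities

From here on we suppress the factor $\varepsilon_0$ in the data, the factor $\varepsilon$ in $V$, and the factor $\varepsilon^2$ in nonlinear terms. We write
$$f\lessapprox g\qquad\text{if}\qquad f\lesssim\big(\langle\xi\rangle\log(2+t)\big)^Cg$$
with an absolute exponent $C$.

If both factors carry the weight $\langle\xi\rangle^{-4}$, or one carries $\langle\xi\rangle^{-8}$, then by Appendix A.1
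$$
\begin{gathered}
S*S\lessapprox\sigma^{-1}S,\qquad A*A\lessapprox\sigma^{-1}A,\qquad S*A\lessapprox T^{-1},\\
(SA)*S\lessapprox T^{-1}S,\qquad(SA)*A\lessapprox T^{-1}A .
\end{gathered}\tag{5.1}
$$
Note also that $\sigma^{-1}\lessapprox S$. Proposition 4.1 and the product estimate in $W^{N-2,1}$ give the crude bound
$$|\widehat Q_i|+|\widehat R_1|+|\widehat R_2|\lesssim T\langle\xi\rangle^{2-N}.\tag{5.2}$$

**Lemma 5.1.** (i) *We have $Q_i=Q_i^\flat+Q_i^\sharp$, where $Q_i^\flat=0$ unless $i=1,2,5$, and*
$$|\widehat Q_i^\flat|\lesssim\sigma^{-1}\langle\xi\rangle^{-20}\mathfrak s,\qquad|\widehat Q_i^\sharp|+\sqrt\mu\,|\widehat Q_1^\flat|\lessapprox\sigma^{-1}(T^{-\kappa}S+T^{-2\kappa}A).$$

(ii) $|\widehat R_1|\lesssim\min\big(T^{-9/8},\langle\xi\rangle^{-20}T^{-17/16}\big)$ *and* $|\widehat R_2|\lessapprox T^{-1}z_-^{-1}$.

(iii) *$Q_3$ and $Q_4$ are sums of products $we$ and $wr$, where $r$ is even in $y$ in the symmetric case, and*
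$$|\hat w|*|\hat e|\lessapprox T^{-1}\big(T^{2\delta}S+T^{\delta-\kappa}A+T^{-\kappa}\big),\qquad|\widehat{wr}|\lessapprox T^{-1-2\kappa},\qquad\|r\|_{L^2}\lesssim T^{-\frac34}.$$

*Proof.* (i) Split $e=e^\flat+e^\sharp$ with $\hat e^\flat=(\mathfrak s/\mathfrak m)\hat e$. Then
$$|\hat e^\flat|\lesssim\langle\xi\rangle^{-20}\mathfrak s,\qquad|\hat e^\sharp|\lesssim\langle\xi\rangle^{-15}(T^{-\kappa}S+T^\delta SA).$$
Let $Q_i^\flat$ be the quadratic form in (N1), evaluated at $e^\flat$. Its bound is Appendix A.2.

Every other quadratic term, and also $\sqrt\mu\,Q_1^\flat$, has a factor among $e^\sharp$, $w$, $\nabla w$, $G$ and $\sqrt\mu\,k^\flat$. By (2.5), its Fourier transform is bounded by a weighted convolution
$$\big(T^{-\kappa}(S+A)+T^\delta SA\big)*\big(S+T^{-\kappa}A+T^\delta SA\big),$$
and (5.1) gives the claim.

A remainder $\mathcal C$ of order three satisfies $\|\mathcal C\|_{L^1}\lesssim T^{-1}$ and $\|\partial_x\mathcal C\|_{L^1}\lesssim T^{-1-\kappa}$, by (2.6). Hence $|\widehat{\mathcal C}|\lesssim\sigma^{-1}T^{-\kappa}S$.

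(ii) By (N2) and (2.6), $\|R_1\|_{L^1}\lesssim T^{\delta-5/4}$. Interpolation with (5.2) gives the weighted bound when $N\ge1000$. The bound for $R_2$ follows from (2.5) and (5.1).

(iii) The bound for $|\hat w|*|\hat e|$ also follows from (2.5) and (5.1). The factor $r$ is the nonlinear part of $1/m-1$, $1/h-1$ or $u$, so $\|r\|_{L^2}\lesssim T^{-3/4}$.

In the first two cases $r$ is a function of $e$. Then $\|r\|_{L^1}+\sigma\|r_x\|_{L^1}\lesssim\sigma^{-1}$. Thus $|\hat r|\lesssim\sigma^{-1}S$ and $|\widehat{wr}|\lessapprox T^{\delta-3/2}$. In the last case $r=-pj/m$, and $\|wr\|_{L^1}\lesssim\|w\|_{L^2}^2\|V\|_{L^\infty}\lesssim T^{-1-2\kappa}$. ∎

## 6. The estimates on the linear part and the slow waves

We now begin the proof of Proposition 2.1. This section bounds all the terms in (2.7), except $\mathrm{III}$ in the sector $|\xi_2|<|\xi_1|$.

Choose $\delta_0>0$ much smaller than $\kappa^2$, and then $N\ge1000+4/\delta_0$. By (2.3) and (5.2), the linear and Duhamel parts of (2.7) are $\lesssim T^{5/2}\langle\xi\rangle^{3-N}$. Since $\mathfrak m\gtrsim T^{-1}$, this suffices for $|\xi|\ge T^{\delta_0}$. Assume from now on that $|\xi|\le T^{\delta_0}$.

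We call a quantity *negligible* if it is
$$\lessapprox T^{\delta/2}SA+T^{-\kappa}S+T^{-\kappa-\kappa^2}z_-^{\kappa-1}.$$
A negligible quantity is $\lesssim\langle\xi\rangle^{-20}\mathfrak m$. Indeed, the implicit losses are at most $T^{C\delta_0}$. Separating the cases $z_1\le T^{\kappa/2}$ and $z_1\ge T^{\kappa/2}$ shows that
$$T^{-\kappa}S\le T^{-\kappa^2/2}\big(z_1^{-2}+T^{-\kappa}z_1^{\kappa-1}\big).$$

We call $s\le t/2$ *early* and $s\ge t/2$ *late*. At early times,
$$\Gamma\lessapprox z_-^{-4},\qquad\text{and}\qquad\Gamma\lesssim\mathfrak s\ \text{ if }|\xi_1|\le|\xi_2|.\tag{6.1}$$
We also use
$$\int_0^t\langle\tau\rangle^{-\frac12}\langle\omega\sqrt\tau\rangle^{-1}d\tau\lessapprox\sigma\langle\sigma\omega\rangle^{-1},\qquad0\le\omega\le|\xi|.\tag{6.2}$$

### 6.1. The linear part

If $|\xi_1|\le|\xi_2|$, then (2.3) and (6.1) give the bound $\langle\xi\rangle^{-20}\mathfrak s$.

Let $|\xi_2|<|\xi_1|$. By (3.3), $|e^*(t)|\lessapprox SA$, so the contribution of $\hat e_0$ is negligible. In the symmetric case $|\hat w_0|\lesssim|\xi_2|$, and $|\xi_2w^*(t)|\lessapprox\sigma^{-1}A\lessapprox SA$.

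In the general case we use $|w^*(t)|\lessapprox\min(1,\mu^{-1/2}S)A$. This is negligible when $T\ge\mu^{-1/\delta}$. Otherwise it is $\lesssim T^{2\kappa}\langle\xi\rangle^{-20}\mathfrak m$, and $T^{2\kappa}\le\Theta$.

### 6.2. The sources $Q_i^\sharp$

Here $|\mathcal GW|\lessapprox\sigma\langle\tau\rangle^{-1}E(\tau)$. By Lemma 5.1(i), the late contribution is $\lessapprox T^{-\kappa}S+T^{-2\kappa}A$. By (6.1) and (6.2), the early contribution is
$$\lessapprox z_-^{-4}\big(\min(T^{-\kappa},S)+T^{-2\kappa}\big).$$
Both are negligible.

If $|\xi_1|\le|\xi_2|$, then $|\xi_1w^*|\lesssim|\mathcal GW|$. The same argument therefore disposes of $\mathrm{III}$ in this sector.

### 6.3. The critical sources $Q_i^\flat$

Suppose first that $|\xi_1|\le\min(1,|\xi_2|)$. The integrand is bounded by a constant times
$$\Psi\sum_i|\widehat Q_i^\flat|+|\xi|\,|\mathcal GW|\,\sqrt\mu\,|\widehat Q_1^\flat| .$$
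The second term is negligible as in Section 6.2.

For the first term, the integral bound in (3.4) shows that late times contribute $\lesssim\langle\xi\rangle^{-20}\mathfrak s$. For $t\le1$ the same argument covers all times. For $t\ge1$, early times contribute
$$\lesssim\sigma^{-1}\mathfrak s\,\langle\xi\rangle^{-20}\int_0^{t/2}\langle s\rangle^{-\frac12}ds\lesssim\langle\xi\rangle^{-20}\mathfrak s .$$

In the remaining region $z_2\lessapprox z_1$. The late and early contributions are $\lessapprox S^2$ and $\lessapprox z_-^{-4}S$, respectively. Both are $\lessapprox SA$.

### 6.4. The term II

By (3.3),
$$|k^*|\lessapprox\langle\sqrt\tau\,\xi_1\rangle^{-1}\Gamma,\qquad\sqrt\mu\,|k^*|\lessapprox\langle\sqrt\tau\,\xi\rangle^{-1}\Gamma .$$
Consider $R_1$. By Lemma 5.1(ii) and (6.2), its late contribution is $\lessapprox T^{-1/8}S$. If $|\xi_1|\le|\xi_2|$, its early contribution is $\lesssim\langle\xi\rangle^{-20}\mathfrak s$, by (6.1) and the weighted bound on $\widehat R_1$. Otherwise its early contribution is $\lessapprox SA$.

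Both contributions of $\sqrt\mu R_2$ are $\lessapprox z_-^{-1}(z_1+z_2)^{-1}\le SA$.

## 7. The estimates on the Alfvén waves

It remains to estimate $\mathrm{III}$ when $|\xi_2|<|\xi_1|$, so that $z_-=z_2$. Write
$$\mathrm{III}=\int_0^tF(s)\cdot w^*(t-s)\,ds,\qquad F=i\xi_1(\widehat Q_3,\widehat Q_4).$$
Since $|\xi_1|S\le\sigma^{-1}$, Lemma 5.1(iii) gives
$$|F|\lessapprox T^{-1-\kappa}(1+T^\delta A),\qquad|\widehat Q_3|+|\widehat Q_4|\lessapprox T^{2\delta-1}.\tag{7.1}$$
By (6.2), $\int_0^t\Gamma\,d\tau\lessapprox TA$. Splitting into early and late times, we find
$$|\mathrm{III}|\lessapprox T^\delta A^4+T^{-\kappa}(1+T^\delta A)A .\tag{7.2}$$
If $z_2\ge T^\delta$, this is $\lessapprox T^{-\kappa-\kappa\delta}z_2^{\kappa-1}$, which is negligible. We may therefore assume
$$z_2\le T^\delta,\qquad\text{so that}\qquad|\xi_2|\le T^{\delta-\frac12}.\tag{7.3}$$
In this region, any quantity $\lessapprox T^{-2\delta}$ is negligible.

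### 7.1. General data

If $T\le\mu^{-2}$, then (7.2) gives $|\mathrm{III}|\lesssim T^{2\delta}\langle\xi\rangle^{-20}\mathfrak m$, and $T^{2\delta}\le\Theta$.

If $T\ge\mu^{-2}$, we use $|\xi_1w^*|\lesssim\mu^{-1/2}|\mathcal GW|$ and (7.1). They give $|\mathrm{III}|\lessapprox T^{2\delta-1/4}$, which is negligible.

### 7.2. Symmetric data: decomposition

Let $\beta=1/100$. Cut $[0,t]$ into the intervals
$$I_D=\{s\in[0,t]:\ D\le\langle s\rangle<2D\},\qquad D=1,2,4,\dots$$
Note that $\int_{I_D}\Gamma(t-s)\,ds\lesssim D$. On $I_D$, split each product $we$ according to the frequency $\zeta$ of $e$, using the sets
$$
\begin{aligned}
\Omega_0&=\{D^{-\frac12-2\beta}\le|\zeta_1|,|\zeta_2|\le D^{\beta-\frac12}\},\\
\Omega_1&=\{|\zeta_1|>D^{\beta-\frac12},\ |\zeta_2|\le|\zeta_1|\},\qquad\Omega_2=\mathbb R^2\setminus(\Omega_0\cup\Omega_1).
\end{aligned}
$$
This gives $F=F_0+F_1+F_2$, where the terms $wr$ are placed in $F_1$. In bounds for the sources, $z_i$, $S$, $A$ and $\mathfrak m$ are taken at time $s$.

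The three sets are symmetric in $\zeta_2$. Each piece is therefore built from products $we'$ with $w$ odd and $e'$ even. By Lemma 4.2,
$$|\widehat{we'}(\xi)|\le|\xi_2|\,\|yw\|_{L^2}\|e'\|_{L^2}\lesssim|\xi_2|D^{\frac12+\delta}\|e'\|_{L^2}.\tag{7.4}$$

### 7.3. The self-interaction $F_1$

On $\Omega_1$ we have $z_1\ge\max(z_2,D^\beta)$. Hence (2.4) gives
$$|\hat e(\zeta)|\lesssim\langle\zeta\rangle^{-15}D^{-\kappa}z_1^{-1}z_2^{\kappa-1}.$$
The $L^2$ norm of this part of $e$ is $\lesssim D^{-1/2-\beta/2}$. Using (5.1), Lemma 5.1(iii) and (7.4), we obtain
$$|F_1|\lessapprox\min\big(D^{-1-2\kappa},\ |\xi_2|D^{\delta-\beta/2}\big).$$

The late contribution is $\lessapprox T^{-2\kappa}A$. Since $\delta+2\kappa\le\beta/4$ and $|\xi_2|\le z_2/\sigma$, the early contribution is
$$\lessapprox A^4\sum_D\min\big(D^{-2\kappa},|\xi_2|D^{1+\delta-\beta/2}\big)\lesssim A^4|\xi_2|^{2\kappa(1+\beta/4)}\lesssim T^{-\kappa-\kappa\beta/4}A .$$
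Both are negligible.

### 7.4. The terms $F_0$ and $F_2$

**Lemma 7.1.** *For $i=0,2$, we have $\big|\int_{I_D}F_i\cdot w^*\,ds\big|\lessapprox D^{-\beta/4}$.*

By (7.4), the same integrals are also $\lessapprox|\xi_2|D^2$. Given the lemma, the total contribution of $F_0$ and $F_2$ is thus
$$\lessapprox\sum_D\min\big(D^{-\beta/4},|\xi_2|D^2\big)\lesssim|\xi_2|^{\beta/9}\le T^{-\beta/20}\le T^{-2\delta}.$$
This completes the proof of Proposition 2.1.

*Proof of Lemma 7.1.* We may assume that $D$ is large. Write $\eta=\xi-\zeta$, and recall that $|\widehat V|\lesssim D^\delta$.

*Step 1: the term $F_2$.* We divide $\Omega_2$ into three parts.

- If $|\zeta_2|>|\zeta_1|>D^{\beta-1/2}$, then (2.4) gives $|\hat e(\zeta)|\lesssim\langle\zeta\rangle^{-15}D^{-\beta/2}S$. We pair this with $|\hat w(\eta)|\lesssim\langle\eta\rangle^{-15}D^\delta A$.
- If $|\zeta_1|\le D^{\beta-1/2}<|\zeta_2|$, then (7.3) gives $z_2(\eta)\gtrsim D^\beta$. Hence $|\hat w(\eta)|\lesssim\langle\eta\rangle^{-15}(D^\delta SA+D^{-\beta/2}A)$. We pair this with $|\hat e(\zeta)|\lesssim\langle\zeta\rangle^{-15}D^\delta S$.
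- The remaining part has area $\lesssim D^{-1-\beta}$.

By (5.1) and $|\xi_1|S\le D^{-1/2}$, these cases give $|F_2|\lessapprox D^{-1-\beta/4}$.

*Step 2: reductions for $F_0$.* If $|\xi_1|\le D^{-\beta}$, Lemma 5.1(iii) gives $|F_0|\lessapprox D^{-1-\beta+2\delta}$, which suffices. So let $|\xi_1|\ge D^{-\beta}$. For $\zeta\in\Omega_0$ we then have
$$|\eta_1|\gtrsim D^{-\beta},\qquad|\eta_2|\lesssim D^{\beta-\frac12},\qquad|\Omega_0|\lesssim D^{2\beta-1}.$$
If $\mu\ge D^{-1/2}$, then (2.5) gives $|\hat w(\eta)|\lesssim D^{\delta+\beta-1/4}$, which again suffices. So let $\mu\le D^{-1/2}$.

Times with $\tau\le D^{1/2}$ occur only if $D\sim T$, and they contribute $\lessapprox D^{2\delta-1/4}$. Let $I$ be the rest of $I_D$. On $I$ we have $|W|\lesssim D^{1/4}$.

*Step 3: the normal form.* Put $w_\pm=j\pm p$ and $w_\pm^*=j^*\pm p^*$. By (2.2), (2.5), Lemma 5.1 and (3.3), for $s\in I$,
$$
\begin{aligned}
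|(\partial_s\mp i\eta_1)\hat w_\pm(s,\eta)|&\lessapprox D^{\delta-\frac34},\\
|(\partial_s\pm i\xi_1)[w^*_\pm(t-s)]|&\lessapprox D^{-\frac14}\sigma\langle\tau\rangle^{-1},\\
|(\partial_s+i\mathcal A(\zeta))\widehat V(s,\zeta)|&\lessapprox D^{2\beta+\delta-1}.
\end{aligned}\tag{7.5}
$$
Here $-i\mathcal A(\zeta)$ generates the linear flow with $\mu=\nu=0$. In the first line, the linear error terms $\eta_2(\hat q-\nu\hat\vartheta)$ and $\mu|\eta|^2\hat j$ are $\lessapprox(|\eta_2|/|\eta|+\sqrt\mu)|\widehat G|\lessapprox D^{-1/4}|\widehat G|$. The second line follows in the same way from the adjoint equation.

For signs $\iota,\iota'$, put $\Pi(s)=\hat w_\iota(s,\eta)\,w^*_{\iota'}(t-s)$ and $\varphi=\iota\eta_1-\iota'\xi_1$. Since $\sigma\int_I\langle\tau\rangle^{-1}ds\lessapprox D^{1/2}$, (7.5) gives
$$\partial_s(\Pi\widehat V)=i(\varphi-\mathcal A(\zeta))\,\Pi\widehat V+\mathcal R,\qquad\sup_I|\Pi\widehat V|+\int_I|\mathcal R|\,ds\lessapprox D^{\frac14+2\delta}.\tag{7.6}$$

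The operator $\mathcal A(\zeta)$ is self-adjoint on $\mathcal H_\zeta$, with eigenvalues $O(|\zeta|)$. By (3.1), its characteristic polynomial is
$$\omega^4-(1+\gamma)|\zeta|^2\omega^2+\gamma\zeta_1^2|\zeta|^2 .$$
If $\iota=\iota'$, then $\varphi=\pm\zeta_1$, where the polynomial equals $-\zeta_1^2\zeta_2^2$. Hence
$$|(\varphi-\mathcal A(\zeta))^{-1}|\lesssim\frac{|\zeta|^3}{\zeta_1^2\zeta_2^2}\lesssim D^{\frac12+11\beta}.$$
If $\iota\ne\iota'$, then $|\varphi|\gtrsim D^{-\beta}\gg|\zeta|$, and the inverse is again $O(D^{1/2+11\beta})$.

Integrating (7.6) over $I$ now gives $|\int_I\Pi\widehat V\,ds|\lessapprox D^{3/4+11\beta+2\delta}$. The function $F_0\cdot w^*$ is $\xi_1$ times a linear combination of components of $\int_{\Omega_0}\Pi\widehat V\,d\zeta$. Its integral over $I$ is therefore $\lessapprox D^{-1/4+13\beta+2\delta}\le D^{-\beta/4}$. ∎

## 8. Proofs of the main theorems

By Duhamel's formula and (5.2), $\|V\|_X$ is finite and continuous in $t_*$ on the interval of existence. At $t_*=0$ it is $O(\varepsilon_0)$. Proposition 2.1 and a continuity argument give $\|V\|_X\lesssim\Theta\varepsilon_0$ as long as $\Theta^2\varepsilon_0$ is sufficiently small. By (2.6) and Proposition 4.1, the flux coordinates then remain valid and the solution can be continued.

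*Proof of Theorem 1.2.* Choose $\delta\le\theta/8$. Then $\Theta^2\varepsilon_0$ is small in both cases (i) and (ii), and $\Theta\varepsilon_0\le\varepsilon_0^{1/2}$. The stated bounds follow from (2.6) and Proposition 4.1. ∎

*Proof of Theorem 1.1.* Here $\Theta=1$, so the solution is global and satisfies (1.2). By (4.3) and (1.2),
$$\|U^\mu(t)-U^0(t)\|_{L^2}\lesssim\min\big(\mu Te^{C\sqrt T},\ T^{-\frac14}\big).$$
Separating the cases at $\sqrt T=|\log\mu|/(2C)$ proves (1.3).

For optimality, let $\mu=0$, $\rho_0=1$, $B_0=e_1$ and $\vec u_0=(\varepsilon_0f,0)$. Here $f\in C_c^\infty$ is a fixed normalized function, even in $x_2$, with $\int f\ne0$.

Consider the linear solution on $[0,2t]$, for large $t$. Take $|\xi_1|\sim c_1t^{-1/2}$ with $c_1$ small, and take $\xi_2$ in a compact interval of $(0,\infty)$ on which $\hat f(0,\cdot)\ne0$. Normalize the initial vector to have length one.

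The system (3.1) for $(\vartheta,q)$ is uniformly exponentially stable, with data and forcing of size $O(|\xi_1|)$. So $\vartheta$, $q$, $p$ and $j$ are $O(|\xi_1|)$. The energy identity then shows that $|n|^2+|k|^2\gtrsim1$ on $[0,2t]$. Averaging the first identity of (3.2) over $[t,2t]$ gives
$$\frac1t\int_t^{2t}|n|^2\,ds\lesssim t^{-\frac12}+\frac1t\int_t^{2t}|k|\,ds .$$
The average of $|k|^2$ is therefore bounded below.

Integrating in $\xi$ gives the asserted lower bound for the linear part of $k$. By Proposition 2.1 and (2.6), this linear part differs from $u=k-pv$ by $O(\varepsilon_0^2T^{-1/4})$ in $L^2$. The lower bound thus holds for $u$ when $\varepsilon_0$ is small. ∎

## Appendix A

### A.1. Proof of (5.1)

On $\mathbb R$, let $a_0(\omega)=\langle\omega\rangle^{-2}$ and $a_1(\omega)=\langle\omega\rangle^{-2}\langle\sigma\omega\rangle^{-1}$. Then $\|a_0\|_{L^1}\lesssim1$ and $\|a_1\|_{L^1}\lesssim\sigma^{-1}\log(2+t)$. In a convolution evaluated at $\omega$, one of the two arguments has size at least $|\omega|/2$. Hence
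$$a_0*a_0\lesssim1,\qquad a_0*a_1\lessapprox\sigma^{-1},\qquad a_1*a_1\lessapprox\sigma^{-1}\langle\sigma\omega\rangle^{-1}.$$
Apply these bounds in each variable. If only one factor carries a weight, use $\langle\zeta\rangle^{-8}\lesssim\langle\xi\rangle^4\langle\zeta\rangle^{-4}\langle\xi-\zeta\rangle^{-4}$.

### A.2. The sharp convolution bound

Let $\psi=\langle\xi\rangle^{-20}\mathfrak s=\langle\xi\rangle^{-18}(\langle\xi\rangle^2+T\xi_1^2)^{-1}$. We claim that $\psi*\psi\lesssim\sigma^{-1}\psi$.

Write $\xi=\eta+\zeta$. By symmetry assume $|\eta|\ge|\zeta|$, so that $\langle\eta\rangle\gtrsim\langle\xi\rangle$. If $|\eta_1|\ge|\xi_1|/2$ or $\sigma|\xi_1|\le\langle\xi\rangle$, then $\psi(\eta)\lesssim\psi(\xi)$, and we use $\|\psi\|_{L^1}\lesssim\sigma^{-1}$.

Otherwise $|\zeta_1|\ge|\xi_1|/2$ and $\sigma|\xi_1|>\langle\xi\rangle$, so
$$\psi(\eta)\psi(\zeta)\lesssim\frac{\langle\xi\rangle^{-18}}{1+T\eta_1^2}\cdot\frac{\langle\zeta_2\rangle^{-18}}{T\xi_1^2}\lesssim\psi(\xi)\,\frac{\langle\zeta_2\rangle^{-18}}{1+T\eta_1^2}.$$
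Integrating in $\zeta$ proves the claim.
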